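\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\tht}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\til}{\tilde}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Quenching of combustion by chaotic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a reaction-diffusion equation with an ignition nonlinearity and an incompressible flow on the two-dimensional torus, for small diffusivity $\ka$. The Karlovitz criterion of combustion theory says that a flame goes out once the strain rate of the flow exceeds a fixed multiple of the reaction rate, however thin the flame is. Comparison with the passive scalar, on which earlier quenching theorems rest, requires strain rates of order at least $|\log\ka|$. We prove the Karlovitz criterion for a time-periodic flow made of two alternating shears. Every flame whose mean temperature is below ignition is quenched at a strain rate independent of $\ka$, and no Lipschitz flow does better by more than a constant factor. For smooth chaotic flows, including Pierrehumbert's flow and solutions of the stochastic Navier--Stokes equations, we prove quenching at strain rate $O(\log|\log\ka|)$, and at bounded strain rate if the diameter of the flame is at most a negative power of $|\log\ka|$. The proofs use a multiscale supersolution built from stochastic trajectories.
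\end{abstract}

\section{Introduction}\label{S.1}

The temperature of a premixed reacting gas with unit Lewis number, stirred by a prescribed incompressible flow $u(t,x)$, is modelled by
\begin{equation}\label{1.1}
T_t+u\cdot\nabla T=\ka\Delta T+Mf(T),\qquad T(0,\cdot)=\chi_E .
\end{equation}
We work on $\bbT^2=\bbR^2/\bbZ^2$, in units in which the length scale and the strain rate of $u$ are of order one. Then $1/\ka$ is the P\'eclet number and $M$ is the Damk\"ohler number. The ratio $1/M$ of the strain rate to the reaction rate is the Karlovitz number. The gas is initially burnt in $E$ and fresh elsewhere. The reaction $f\not\equiv0$ is of ignition type: for some $\tht_0\in(0,1)$,
\begin{equation}\label{1.2}
f\ge0,\qquad f=0 \text{ outside } (\tht_0,1),\qquad |f(T)-f(T')|\le|T-T'|.
\end{equation}
The value of the Lipschitz constant only fixes the meaning of $M$.

\begin{definition}\label{D.1.1}
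The flame $E$ is {\it quenched} if $\|T(t,\cdot)\|_\infty\le\tht_0$ for some $t$. The {\it critical Damk\"ohler number} $M_c=M_c(u,\ka,E)$ is the supremum of all $M\ge0$ for which this happens.
\end{definition}

A quenched flame never reacts again. By the comparison principle, $E$ is quenched for $M<M_c$ and is not quenched for $M>M_c$. The mean of $T$ cannot decrease, so we are interested in sets of area $|E|<\tht_0$.

Quenching by flows was first studied rigorously by Constantin, Kiselev and Ryzhik \cite{CKR}. Kiselev and Zlato\v s \cite{KZ} characterized the shear flows that quench every flame at large amplitude, and asked how the necessary amplitude depends on the geometry and the scale of the flow. For slowly varying profiles, which correspond to $\ka\to0$ in \eqref{1.1}, their bound on the Karlovitz number is a positive power of $1/\ka$. Cellular flows were treated in \cite{FKR}, and general flows in \cite{CKRZ,Z}. The estimate that produces quenching in all these works is
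\begin{equation}\label{1.3}
T\le e^{Mt}\Phi ,
\end{equation}
where $\Phi$ solves \eqref{1.1} with $M=0$. Flows that dissipate $\Phi$ in time $O(|\log\ka|)$ have since been found \cite{BBP3,CIS,ELM}, and for them \eqref{1.3} gives $M_c\ge c/|\log\ka|$. Nothing better can come from \eqref{1.3}. Indeed, if $u$ is Lipschitz and $E$ has interior points, then $\|\Phi(t,\cdot)\|_\infty$ stays close to $1$ up to time $c|\log\ka|$.

Combustion theory predicts more. According to the Karlovitz criterion (see \cite{Pe}), extinction is decided by the ratio of the strain rate to the reaction rate, so $M_c$ should not degenerate as $\ka\to0$. Critical Damk\"ohler numbers in chaotic flows have been computed numerically, and explained through a one-dimensional model of a single stretched filament \cite{NHT,KMS,CG}. To our knowledge, no bound better than $c/|\log\ka|$ has been proved for \eqref{1.1} with a fixed Lipschitz flow.

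Our first result, Theorem \ref{T.4.1}, establishes the Karlovitz criterion for the alternating shear flow of Elgindi, Liss and Mattingly \cite{ELM}. For every compact $E$ with non-empty interior and $|E|<\tht_0$,
\[
C^{-1}\le M_c\le C\qquad\text{for all small }\ka .
\]
The upper bound is elementary and holds for every flow with bounded gradient. So this flow quenches thin flames as efficiently as any flow can, up to a constant.

Our second result, Theorem \ref{T.5.2}, concerns all smooth flows that mix exponentially, uniformly in $\ka$, and have a positive Lyapunov exponent with a large deviation bound. Examples are Pierrehumbert's random sine flow and the stochastic Navier--Stokes equations. With probability tending to one as $\ka\to0$,
\[
M_c\ge\frac{c}{\log|\log\ka|}
\]
for every fixed compact $E$ with $|E|<\tht_0$. Moreover, $M_c\ge c$ when the diameter of $E$ is at most a negative power of $|\log\ka|$. We do not know whether the double logarithm can be removed for flames of fixed size. It is the length of the longest episode of weak stretching that a typical particle meets, so it may be a real effect.

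The reason for the gain is that $f$ vanishes both in cold and in fully burnt gas. Along a typical trajectory, the temperature stays close to $0$ or $1$ for a time of order $|\log\ka|$, and then drops quickly to the mean. Only the short transition releases heat. The difficulty comes from the exceptional trajectories. They occupy a small area, but any error can be amplified by a factor $e^{CM|\log\ka|}$, which is a power of $1/\ka$. We therefore treat the exceptional trajectories as new flames of much smaller area. These have exceptional trajectories of their own, and so on, until the area is a power of $\ka$ and \eqref{1.3} suffices.

The paper is organized as follows. Section \ref{S.2} contains three lemmas on stochastic flows. In Section \ref{S.3} we turn a hierarchy of flames as above into a supersolution. We construct the hierarchy for alternating shears in Section \ref{S.4} and for smooth flows in Section \ref{S.5}. Section \ref{S.6} proves the upper bound on $M_c$ and restates the results in the scaling of \cite{KZ}.

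\section{Stochastic Flows}\label{S.2}

Throughout, $u$ is divergence free, Lipschitz and $\bbZ^2$-periodic in $x$, and
\[
\eps=\sqrt\ka,\qquad N=|\log\ka| .
\]
Subsets of $\bbT^2$ are identified with periodic subsets of $\bbR^2$. Let $W$ be a planar Brownian motion, which we call the {\it noise}. We denote by $X_{s,t}(x)$ the position at time $t$ of the solution of
\[
dX=u(t,X)\,dt+\sqrt{2\ka}\,dW
\]
which is at $x$ at time $s$. The equation is solved pathwise, so $s$ and $t$ may be in either order. Each $X_{s,t}$ is an area-preserving bi-Lipschitz map. We write $\varphi_{s,t}$ for the flow with $\ka=0$.

The {\it path from $(t,x)$} is $X_\tau=X_{t,\tau}(x)$, $0\le\tau\le t$, and $\bbP_{t,x}$ is its law. It is a Markov process in reversed time, and it determines the increments of $W$. The solution operator of the passive scalar equation is
\[
P_{s,t}g(x)=\bbE_{t,x}\,g(X_s).
\]
We measure mixing by
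\[
\varrho_\ka(s,t)=\sup\Big\{\Big|\int g_1\,P_{s,t}g_2-\int g_1\int g_2\Big| \,:\, \|g_1\|_{C^1},\|g_2\|_{C^1}\le1\Big\},
\]
and use the same notation for $\ka=0$. If $r$ is a negative power of $2$, the {\it $r$-grid} consists of the lines $x_i\in r\bbZ$. An {\it $r$-set} is a union of closed squares of this grid in $\bbT^2$.

\begin{lemma}\label{L.2.1}
Let $\|\nabla u\|_\infty\le K$ on $[s,s+1]$, let $0\le g\le1$, and let $\ell>0$. If the average of $g$ over each square $y+[0,\ell]^2$ is at most $\omega$, then
\[
P_{s,t}g\le\omega+(1+K)\ell/\eps\qquad\text{for } t\ge s+1 .
\]
\end{lemma}

\begin{proof}
We may take $t=s+1$. For $z\in[0,\ell]^2$, the process $X_\tau+(t-\tau)z$ solves the same equation as $X_\tau$, with the drift changed by at most $(1+K)|z|$. By Girsanov's theorem and Pinsker's inequality, the laws of $X_s$ and $X_s+z$ are within $(1+K)|z|/\sqrt{8\ka}$ in total variation. Now average over $z$.
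\end{proof}

\begin{lemma}\label{L.2.2}
Let $S$ be an $r$-set and let $U\subset\bbT^2$ have perimeter at most $1$. Then
\[
\int_UP_{s,t}\chi_S\le|U||S|+C\varrho_\ka(s,t)^{1/3}/r .
\]
If $|X_{t,s}-\varphi_{t,s}|\le d$ everywhere for a given noise, then
\[
|U\cap X_{s,t}(S)|\le|U||S|+C\big(\varrho_0(s,t)^{1/3}+d\big)/r .
\]
\end{lemma}

\begin{proof}
Mollify $\chi_U$ and $\chi_S$ on the scale $\eta=\varrho_\ka^{1/3}$. This changes them by $C\eta/r$ in $L^1$ and gives $C^1$ norms at most $C/\eta$, so the first claim follows. For the second, use the first with $\ka=0$. A point of $X_{s,t}(S)\setminus\varphi_{s,t}(S)$ is mapped by $\varphi_{t,s}$ to within $d$ of the $r$-grid, and such points have area at most $4d/r$.
\end{proof}

The next lemma passes from equidistribution of open sets to equidistribution of curves. It is a finite-time form of the absolute continuity of stable holonomy \cite{AS}. A related area formula argument is used in \cite{ELM}.

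\begin{lemma}\label{L.2.3}
Let $\zeta,\rho>0$ be smaller than an absolute constant. Let $S$ be an $r$-set and $F$ an area-preserving homeomorphism of $\bbR^2$ such that
\begin{equation}\label{2.1}
|U\cap F^{-1}(S)|\le|U||S|+\zeta^3\rho^2
\end{equation}
for all $U\subset\bbR^2$ with diameter and perimeter less than $1$. Assign one of the two coordinates to each square of $S$, and let $h(x)$ be the assigned coordinate of $F(x)$. Let $\Gamma:\bbR\to\bbR^2$ be Lipschitz and $Y\subset[0,\ell]$ measurable. Assume that for each $\xi\in Y$ the vector $v=\Gamma'(\xi)$ satisfies $|v|\ge\rho/(\zeta\ell)$ and the following hold.

{\rm(a)} On the interval of radius $2\rho/|v|$ about $\xi$, the curve $\Gamma$ is $C^1$ and $|\Gamma'-v|\le\zeta^2|v|$.

{\rm(b)} There is an arc of length $2\rho$ centered at $\Gamma(\xi)$, near which $F$ is $C^1$, and whose image lies in the interior of one square of $S$. On this arc $h$ is constant and $|\nabla h-w|\le\zeta^2|w|$, for some $w\ne0$ with $|w\cdot v|\ge\zeta|w||v|$.

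Then $|Y|\le(|S|+C\zeta)\ell$, with $C$ an absolute constant.
\end{lemma}

\smallskip
{\it Remark.} Nothing is assumed about the parameters outside $Y$. This will allow us to discard exceptional paths.

\begin{proof}
We may assume that $Y$ is compact. Working from left to right, cover $Y$ by intervals $[\xi,\xi+\rho/|\Gamma'(\xi)|]$ with $\xi\in Y$ and disjoint interiors. They lie in $[0,(1+\zeta)\ell]$, so it suffices to bound the density of $Y$ in one of them. After a change of parameter and a rotation, this interval is $[0,\rho]$ and $|\Gamma'-e_1|\le\zeta^2$ on $[-2\rho,2\rho]$. Let $Y_0=Y\cap[0,\rho]$.

The map $\Theta(\xi,\tau)=\Gamma(\xi)+\tau e_2$ takes $[-2\rho,2\rho]\times\bbR$ diffeomorphically onto a vertical strip, with Jacobian $1+O(\zeta^2)$. Put $g=h\circ\Theta$. For $\xi\in Y_0$, the middle half of the arc from (b) lies in the strip. On it we have
\[
g_\xi=(w\cdot e_1)(1+O(\zeta)),\qquad |g_\xi|\ge\zeta|w|/2,\qquad |g_\tau|\le2|w| .
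\]
Hence it contains a graph $\tau\mapsto\Theta(\psi_\tau(\xi),\tau)$ over $|\tau|\le\zeta^2\rho$, with $\psi_0(\xi)=\xi$ and $|\psi_\tau(\xi)-\xi|\le4\zeta\rho$.

By the implicit function theorem, two such graphs that meet must coincide. So $\psi_\tau$ is injective on $Y_0$. By the same theorem, $\psi_\tau$ is locally the restriction of a $C^1$ map with derivative
\[
g_\xi(\xi,0)/g_\xi(\psi_\tau(\xi),\tau)=1+O(\zeta).
\]
Thus $|\psi_\tau(Y_0)|\ge(1-C\zeta)|Y_0|$. All the graphs lie in $F^{-1}(S)$ and in
\[
U=\Theta\big([-4\zeta\rho,\rho+4\zeta\rho]\times[-\zeta^2\rho,\zeta^2\rho]\big),
\]
which has area $2\zeta^2\rho^2(1+O(\zeta))$. Therefore \eqref{2.1} gives
\[
(1-C\zeta)\,2\zeta^2\rho\,|Y_0|\le2\zeta^2\rho^2(|S|+C\zeta),
\]
and so $|Y_0|\le(|S|+C\zeta)\rho$.
\end{proof}

\section{The Supersolution}\label{S.3}

A {\it source} is a pair $(s,S)$, where $s\ge0$ is an integer and $S\subset\bbT^2$. It should be thought of as a flame lit in $S$ at time $s$.

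\begin{definition}\label{D.3.1}
Let $0<p\le1/16$, $B\ge1$, and $p_j=p^{2^j}$. A {\it $(p,B)$-hierarchy} for $S_0$ consists of families $\calS_0=\{(0,S_0)\},\calS_1,\dots,\calS_J$ of sources, and of a rule for each source $(s,S)$. The rule declares a path {\it active} or {\it inactive} at each time $t\ge s$, measurably and depending only on the path on $[s,t]$. With
\[
\Phi_k(t,x)=\sum_{(s,S)\in\calS_k,\ s\le t}\bbP_{t,x}(X_s\in S),
\]
we require the following for each $j$ and each $(s,S)\in\calS_j$.

(i) If $j\ge1$, then $\#\calS_j\le p_j^{-1/8}$ and $|S|\le p_j$.

(ii) The set of times at which a path is active has measure at most $B|\log p_j|$. It lies in $[s,t_*]$, where $t_*$ is a common bound, larger than all the times $s$.

(iii) For all $t\ge s$ and $x$, either $\bbP_{t,x}(X_s\in S)\ge1-p_j$, or
\begin{equation}\label{3.1}
\bbP_{t,x}(X_s\in S,\text{ inactive at }t)\le|S|+p_j+\sum_{k>j}\Phi_k(t,x).
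\end{equation}
\end{definition}

Both of our theorems rest on the following proposition.

\begin{proposition}\label{P.3.2}
Assume that $S_0$ has a $(p,B)$-hierarchy, that $MB\le1/8$, and that
\begin{equation}\label{3.2}
p^{-MB}|S_0|+11\sqrt p\le\tht_0 .
\end{equation}
Then every $E\subset S_0$ is quenched by time $t_*+1$.
\end{proposition}

\begin{proof}
For a source $(s,S)$, let $I(t)$ be the time in $[s,t]$ during which the path is active. Define
\[
V_{s,S}(t,x)=\bbE_{t,x}\big[\chi_S(X_s)e^{MI(t)}\big]
\]
for $t\ge s$, and $V_{s,S}=0$ for $t<s$. Let $V^a_{s,S}$ be the part of this expectation that comes from paths active at $t$. We have $e^{MI(t)}=1+M\int_s^te^{MI(\tau)}I'(\tau)\,d\tau$. The Markov property then yields
\[
V_{s,S}(t)=P_{s,t}\chi_S+M\int_s^tP_{\tau,t}V^a_{s,S}(\tau)\,d\tau\qquad(t\ge s).
\]
Put $m_0=(1-p)^{-1}$ and $m_j=p_j^{-1/2}=1/p_{j-1}$ for $j\ge1$. Let
\[
V=\sum_{j=0}^Jm_j\sum_{(s,S)\in\calS_j}V_{s,S},
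\]
and define $V^a$ in the same way. Then $V(0,\cdot)\ge\chi_E$, and $V$ is a mild solution of
\[
V_t+u\cdot\nabla V=\ka\Delta V+MV^a ,
\]
apart from upward jumps at the times of the sources.

We claim that
\begin{equation}\label{3.3}
V-V^a\le\tht_0\qquad\text{wherever } V<1 .
\end{equation}
At such a point the first alternative in (iii) fails for every source, because $m_j(1-p_j)\ge1$. Also $\Phi_k\le1/m_k$, so $\sum_{k>j}\Phi_k\le2p_j$. By (ii), $e^{MI}\le p_j^{-MB}\le p_j^{-1/8}$. Now \eqref{3.1} and (i) give
\begin{equation}\label{3.4}
V-V^a\le\frac{p^{-MB}(|S_0|+3p)}{1-p}+\sum_{j\ge1}p_j^{-\frac12-\frac18-\frac18}\,4p_j\le p^{-MB}|S_0|+11\sqrt p ,
\end{equation}
and \eqref{3.3} follows from \eqref{3.2}.

By \eqref{1.2}, $f(V)=0$ where $V\ge1$, and $f(V)\le(V-\tht_0)_+$ everywhere. So \eqref{3.3} implies $V^a\ge f(V)$. Thus $V$ is a supersolution of \eqref{1.1}, and $T\le V$.

At time $t_*+1$ we have $V^a=0$ and $V$ is continuous in $x$. By \eqref{3.3} it takes no values in $(\tht_0,1)$. Since the $P_{s,t}$ preserve the mean, the mean of $V$ is bounded by the right side of \eqref{3.4}, and so is less than $1$. As $\bbT^2$ is connected, $V\le\tht_0$ everywhere.
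\end{proof}

In both applications we will fix $r_0$, a small power of $2$, and use the grids of mesh
\[
r_j=r_0^{2^j}.
\]
The set $S_0$ will be the union of the squares of the $r_0$-grid that meet $E$. For $j\ge1$ we let $Z_j$ be the union of the squares of the $r_j$-grid that meet the lines of the $r_{j-1}$-grid. Then $|Z_j|\le4r_{j-1}$, and points outside $Z_j$ are at distance more than $r_j$ from these lines.

\section{Alternating Shear Flows}\label{S.4}

For $x\in[0,1]^2$ and integers $k\ge0$, let
\begin{equation}\label{4.1}
u(t,x)=\begin{cases}(0,\,-a|x_1-\frac12|),&t\in[2k,2k+1),\\ (-a|x_2-\frac12|,\,0),&t\in[2k+1,2k+2).\end{cases}
\end{equation}
Here $a$ is a fixed, sufficiently large even integer. It is proved in \cite[Theorem 2]{ELM} that
\begin{equation}\label{4.2}
\varrho_0(s,t)\le Ce^{-c(t-s)}
\end{equation}
for $s=0$. The case of any integer $s$ follows from periodicity, because each shear is bi-Lipschitz. This is the only result from \cite{ELM} that we use.

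\begin{theorem}\label{T.4.1}
Let $u$ be given by \eqref{4.1}, and let $E$ be compact with $|E|<\tht_0$. There are $M_0,\ka_0>0$ such that $E$ is quenched by time $C|\log\ka|$ whenever $M\le M_0$ and $\ka\le\ka_0$. If $E$ has interior points, then $M_0\le M_c\le C$ for all small $\ka$.
\end{theorem}

\smallskip
{\it Remarks.} 1. The condition on $|E|$ is sharp, since a flame with $|E|>\tht_0$ is never quenched.

\smallskip
2. By comparison, the quenching statement also holds for every reaction bounded above by $f$, such as a bistable one.
\smallskip

In this section $C$ and $c$ depend only on $a$. We call the evolution over an interval $[\tau-1,\tau]$, with $\tau$ an integer, a {\it step}. During a step, $u$ depends on one coordinate, the {\it input}, and points along the other, the {\it output}. The two exchange roles at each step. The lines $x_i\in\frac12\bbZ$ are the {\it kinks}.

Away from the kinks, a step in either direction of time acts on vectors by
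\[
(v_{\rm in},v_{\rm out})\mapsto(v_{\rm in},\,v_{\rm out}\pm av_{\rm in}).
\]
Call $v$ {\it expanding} if $|v_{\rm out}|\le|v_{\rm in}|$. A step multiplies the maximum norm of an expanding vector by a factor in $[a-1,a+1]$. The image is expanding for the next step, and its slope relative to the output axis has absolute value between $1/(a+1)$ and $1/(a-1)$.

We first prove the estimate needed at the top of the hierarchy. It is a growth lemma of the kind used for billiards (see \cite{CM}), in which the noise restores the curves destroyed at the kinks.

\begin{lemma}\label{L.4.2}
There is $C_0$ such that if $\ka$ is small, $r_{j-1}\ge\ka^{1/4}$, and $t\ge s+C_0N$ with $s$ an integer, then $\bbP_{t,x}(X_s\in Z_j)\le Cr_j^{1/4}$.
\end{lemma}

\begin{proof}
By the Markov property we may take $t$ to be an integer. Call a probability measure {\it standard of length $\ell\in[0,1]$} if it is uniform on a segment which is expanding for the next step and whose input coordinate ranges over an interval of length $\ell$. Point masses have length $0$. Let
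\[
\omega(\ell)=\min\{1,(K\eps/\ell)^{1/2}\},
\]
with $K$ a large constant. We write the law of $X_\tau$, for $\tau=t,t-1,\dots$, as a mixture of standard measures and follow the mean of $\omega$.

Let $\ell>K\eps$ and fix the noise during the step. Let $w$ be the oscillation of $\sqrt{2\ka}\,W$ in this step, so that $\bbE w\le C\eps$. The points whose input is within $w$ of $\frac12\bbZ$ have mass at most $6w/\ell$, and we regard their images as point masses. The rest consists of at most four segments, of lengths $\ell_i$. They are mapped affinely to expanding segments of lengths at least $(a-1)\ell_i$. We cut those longer than $1$ into pieces with lengths in $[\frac12,1]$. After averaging over the noise, the mean of $\omega$ is at most
\[
\frac{C\eps}\ell+\sum_i\frac{\ell_i}\ell\Big(\frac{K\eps}{(a-1)\ell_i}\Big)^{1/2}+(2K\eps)^{1/2}
\le\Big(\frac CK+\frac2{\sqrt{a-1}}\Big)\omega(\ell)+(2K\eps)^{1/2}.
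\]
The factor in front of $\omega(\ell)$ is at most $\frac12$ when $a$ and $K$ are large.

If $\ell\le K\eps$, we split the measure into point masses. The output component of the noise adds an independent Gaussian of variance $2\ka$ to the output. Its law dominates $c$ times the uniform law on $[0,4K\eps]$. So a fraction $c$ of the image consists of standard measures of length $4K\eps$, and we regard the rest as point masses. The mean of $\omega$ is then at most $1-c/2=(1-c/2)\omega(\ell)$.

Hence the mean of $\omega$ is at most $C\sqrt\eps$ after $C_0N$ or more steps. By Markov's inequality, the measures shorter than $r_{j-1}$ have total mass at most $Cr_{j-1}^{1/2}$. The remaining ones were produced by the first procedure, so their slopes lie between $1/(a+1)$ and $1/(a-1)$. Each of them gives $Z_j$ mass at most $Cr_j/r_{j-1}=Cr_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.4.1}]
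The upper bound on $M_c$ is Proposition \ref{P.6.1}. We will construct a $(p,B)$-hierarchy for $S_0$ with $p=r_0^{1/5}$ and $B$ depending only on $a$. This will work for each small $r_0$ and all $\ka\le\ka_0(r_0)$. The theorem then follows from Proposition \ref{P.3.2}, by choosing first $r_0$ and then $M_0$ so that \eqref{3.2} holds.

\smallskip
{\it The sources.} Write $r_j=2^{-n_j}$. Using \eqref{4.2}, fix an even integer $L\ge2$ such that $\varrho_0(s,s+Ln/2)^{1/3}\le C2^{-10n}$ for all $s,n$. Then fix $\del>0$ such that
\begin{equation}\label{4.3}
\ka^{1/3}e^{aLn}\le2^{-10n}\qquad\text{whenever } 2^{-n}\ge\ka^\del .
\end{equation}
Let $J$ be the largest index with $r_J\ge\ka^\del$, so that $r_J<\ka^{\del/2}$. Put $t_j=Ln_j$ for $j<J$ and $t_J=\lceil3N\rceil$. For $1\le j\le J$ let
\[
\calS_j=\{(\tau,Z_j):\tau=0,1,\dots,t_j\}.
\]
Since $p_j=r_j^{1/5}$, condition (i) of Definition \ref{D.3.1} holds. For a source $(s,Z_J)\in\calS_J$, we declare all paths active for $t\le s+C_0N$ and inactive afterwards. Then (ii) holds because $|\log p_J|\ge cN$, and (iii) follows from Lemma \ref{L.4.2}.

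From now on $(s,S)\in\calS_j$ with $j<J$, and
\[
n=n_{j+1},\qquad r=r_{j+1},\qquad\sigma=s+Ln/2 .
\]
Note that $s\le Ln/2$ and that $S$ is an $r_j$-set.

\smallskip
{\it Good paths.} Let $s\le t\le t_J$. The noise is {\it tame} if its oscillation on $[s,t]$ is at most $\ka^{-1/6}$. A path is {\it good} on $[s,t]$ if its noise is tame and $X_\tau\notin Z_k$ for all $k>j$ and all integers $\tau\in[s,t]$ with $\tau\le t_k$. The noise fails to be tame with probability at most $C\sqrt N\ka^{1/6}\le r$. Hence
\begin{equation}\label{4.4}
\bbP_{t,x}(\text{not good})\le r+\sum_{k>j}\Phi_k(t,x).
\end{equation}

At an integer time $\tau\in[s,t]$, a good path is at distance at least
\[
d_\tau=\max\{\ka^\del,\ r\,2^{-2(\tau-s)/L}\}
\]
from the kinks. Indeed, let $k>j$ be the least index with $\tau\le t_k$. The distance is at least $r_k\ge\ka^\del$. Either $k=j+1$, or $\tau>Ln_k/2$ and then $r_k\ge2^{-2\tau/L}\ge r\,2^{-2(\tau-s)/L}$. In particular,
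\begin{equation}\label{4.5}
d_\tau\ge r\,2^{-(\tau-s)},\qquad d_\tau\ge r^2\,2^{-(\tau-\sigma)_+}.
\end{equation}
A tame noise moves the input by at most $2\ka^{1/3}<d_\tau/2$ during a step. So on the disc of radius $d_\tau/2$ about $X_\tau$, the forward and the backward step are affine, and their linear parts are the same for all tame noises.

For integers $\tau\ge\tau'$, let $D_{\tau,\tau'}$ be the derivative of $X_{\tau,\tau'}$ along the good path. If $v$ is expanding for the first step of $D=D_{\tau,\tau'}$, then $\|D\||v|\le C|Dv|$. To see this, let $e$ be the input axis of the last step of $D$. The vector $D^{-1}e$ is not expanded by $D$, and it is close in direction to the output axis of the first step. So it is uniformly transversal to $v$, which gives the claim. Following an expanding vector along the path, we obtain
\begin{equation}\label{4.6}
\|D_{\tau_1,\tau_2}\|\le C\,2^{-(\tau_0-\tau_1)-(\tau_2-\tau_3)}\|D_{\tau_0,\tau_3}\|\qquad(\tau_0\ge\tau_1\ge\tau_2\ge\tau_3).
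\end{equation}

Let $R(t)=\eps\|D_{\lfloor t\rfloor,s}\|$. This is the distance by which diffusion near time $t$ displaces $X_s$. A path that is good on $[s,t]$ is {\it young} if $R(t)\le r^4$ and {\it old} if $R(t)\ge(a+1)^{Ln}$. We declare a path active at $t$ if $t\le t_J$ and it is good on $[s,t]$, but neither young nor old. By \eqref{4.6}, any two active times differ by at most $Cn$, which gives (ii). Also, by \eqref{4.3} and $R(t_J)\ge\eps2^{t_J-s}$, every path that is good on $[s,t_J]$ is old at $t_J$.

\smallskip
{\it Young paths.} We show that for $t\le t_J$,
\begin{equation}\label{4.7}
\bbP_{t,x}(X_s\in S)\ge1-Cr\qquad\text{or}\qquad\bbP_{t,x}(X_s\in S,\text{ young})\le Cr .
\end{equation}
Let $o_\tau$ be the oscillation of the noise on $[\tau,\tau+1]\cap[s,t]$, and let
\[
O=\sum_{\tau=s}^{\lfloor t\rfloor}2^{\tau-\lfloor t\rfloor}o_\tau .
\]
Then $\bbP(O>1/r)\le Cr$. So if the second inequality in \eqref{4.7} fails, there is a young path $X$ from $(t,x)$ with $X_s\in S$ and $O\le1/r$.

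Let $X'$ be any path from $(t,x)$ with tame noise and $O'\le1/r$, and put $z_\tau=X'_\tau-X_\tau$. We have $|z_{\lfloor t\rfloor}|\le C\eps(o_{\lfloor t\rfloor}+o'_{\lfloor t\rfloor})$. If $|z_{\tau+1}|\le d_{\tau+1}/2$, then
\[
|z_\tau-D_{\tau+1,\tau}z_{\tau+1}|\le C\eps(o_\tau+o'_\tau).
\]
By backward induction, \eqref{4.6} and \eqref{4.5},
\[
|z_\tau|\le C\eps\sum_{\tau'=\tau}^{\lfloor t\rfloor}\|D_{\tau',\tau}\|(o_{\tau'}+o'_{\tau'})\le CR(t)2^{-(\tau-s)}(O+O')\le Cr^32^{-(\tau-s)}<\frac{d_\tau}2 .
\]
In particular $|z_s|<r$. Since $X_s\in S\setminus Z_{j+1}$, we get $X'_s\in S$. The paths $X'$ have probability at least $1-Cr$, so \eqref{4.7} holds.

\smallskip
{\it Old paths.} We show that for $t\le t_J$,
\begin{equation}\label{4.8}
\bbP_{t,x}(X_s\in S,\text{ old})\le|S|+Cr .
\end{equation}
Let $t'=\lfloor t\rfloor-1$. If a path is old, then $t'>\sigma$ and $\eps\|D_{t',\sigma}\|\ge1$. Fix a tame noise and a segment $y+[0,\ell]e$, where $\ell=\eps r$ and $e$ is the input axis of the step $[t'-1,t']$. Let $Y$ be the set of $\xi\in[0,\ell]$ for which the path from $(t',y+\xi e)$ is good, has $X_s\in S$, and satisfies $\eps\|D_{t',\sigma}\|\ge1$. By Fubini's theorem, the Markov property at time $t'$ and Lemma \ref{L.2.1}, it suffices to prove $|Y|\le(|S|+Cr)\ell$.

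We apply Lemma \ref{L.2.3} with
\[
\Gamma(\xi)=X_{t',\sigma}(y+\xi e),\qquad F=X_{\sigma,s},\qquad\zeta=r,\qquad\rho=r^3 .
\]
To each square of $S$ we assign the output coordinate of the step $[s,s+1]$. By Gronwall's inequality and \eqref{4.3}, $|X_{\sigma,s}-\varphi_{\sigma,s}|\le Cr^{10}$. So \eqref{2.1} follows from Lemma \ref{L.2.2} and the choice of $L$.

Let $\xi\in Y$. Then $|v|\ge c/\eps\ge\rho/(\zeta\ell)$. The interval in (a) is mapped, at each integer time $\tau\in[\sigma,t']$, to a segment of length at most $C\rho2^{-(\tau-\sigma)}<d_\tau/2$. So $\Gamma$ is affine on it and (a) holds.

For (b), take a segment centered at $X_s$ and parallel to the input axis of the step $[s,s+1]$. It expands forward in time, and we choose it so that its length at time $\sigma$ is $2\rho$. By \eqref{4.5} it stays in the discs on which the steps are affine, and initially it lies inside one square of $S$. On its image at time $\sigma$, both $h$ and $\nabla h$ are constant. The direction of this image is close to the output axis of the step $[\sigma-1,\sigma]$. The direction of $v$ is close to the output axis of the step $[\sigma,\sigma+1]$, which is the other axis. Hence (b) holds, and \eqref{4.8} follows.

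\smallskip
{\it Conclusion.} For $t\le t_J$, an inactive path is young, old, or not good. So \eqref{4.4}, \eqref{4.7} and \eqref{4.8} give (iii), because $Cr\le p_j$. For $t>t_J$ we classify paths on $[s,t_J]$, where each is either old or not good. The bound \eqref{4.4} is unchanged. The bound \eqref{4.8} at time $t_J$ is uniform in $x$, so it persists by the Markov property. Thus (iii) holds for all $t$, and we may take $t_*=CN$.
\end{proof}

\section{Smooth Chaotic Flows}\label{S.5}

We now let $u$ be random, independent of $W$, and $C^2$ in $x$. The symbol $\mathbf E$ denotes expectation over $u$.

\begin{definition}\label{D.5.1}
The flow $u$ is {\it chaotic} if there are $C,c,\lambda,\ka_0>0$ such that the following hold for all integers $\tau\ge0$ and $n\ge1$.

(C1) $\mathbf E\sup_{[\tau,\tau+1]}\|u\|_{C^2}\le C$ and $\mathbf E\exp\int_\tau^{\tau+n}\|u\|_{C^1}\,dt\le e^{Cn}$.

(C2) For each $\del>0$ there is $c_\del>0$, independent of $\tau$ and $n$, such that
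\[
\mathbf E\,\big|\{x:|\log\|D\varphi_{\tau,\tau+n}(x)\|-\lambda n|>\del n\}\big|\le c_\del^{-1}e^{-c_\del n}.
\]

(C3) $\mathbf E\,\varrho_\ka(\tau,\tau+n)\le Ce^{-cn}$ for all $\ka\in[0,\ka_0]$.
\end{definition}

\begin{theorem}\label{T.5.2}
Let $u$ be chaotic. There is $C$ such that for each small $\ka$, with $N=|\log\ka|$, the following holds with probability at least $1-C/N$. If $M\le1/C$ and the $1/N$-neighborhood $E'$ of a set $E$ satisfies
\begin{equation}\label{5.1}
N^{CM}|E'|\le\tht_0-1/N,
\end{equation}
then $E$ is quenched by time $CN\log N$.
\end{theorem}

The proof uses a version of the avalanche principle of Goldstein and Schlag \cite{GS} that allows perturbations of the matrices.

\begin{lemma}\label{L.5.3}
Let $\mu$ be large and $m\le\mu^{1/2}$. Let $A_1,\dots,A_m\in SL_2(\bbR)$ satisfy
\begin{equation}\label{5.2}
\|A_k\|\ge\mu,\qquad\|A_kA_{k+1}\|\ge\mu^{-1/8}\|A_k\|\|A_{k+1}\| .
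\end{equation}
There are unit vectors $b_k,q_k$ with $|q_k\cdot b_{k+1}|\ge\mu^{-1/8}/2$, and numbers $\Pi_{k,l}$, such that
\begin{equation}\label{5.3}
\big\|\til A_k\cdots\til A_l-\Pi_{k,l}\,b_kq_l^T\big\|\le|\Pi_{k,l}|/\mu
\end{equation}
whenever $\|\til A_i-A_i\|\le1/\mu$ for $k\le i\le l$. With $\Pi_{k+1,k}=1$, adding an index at either end multiplies $|\Pi_{k,l}|$ by at least $\mu^{1/2}$.
\end{lemma}

\begin{proof}
By the singular value decomposition, $\til A_k=\|A_k\|(b_kq_k^T+G_k)$ with $\|G_k\|\le2\mu^{-2}$. Taking $\til A_k=A_k$ and using \eqref{5.2}, we get the bound on $c_k=q_k\cdot b_{k+1}$. Put
\[
\Pi_{k,l}=\prod_{i=k}^l\|A_i\|\prod_{i=k}^{l-1}c_i
\]
and expand the product. Each factor $G_i$ in a term replaces at most two of the $c_i$. So the relative error is at most $(1+8\mu^{-7/4})^m-1\le1/\mu$. The last claim is clear from the formula for $\Pi_{k,l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.5.2}]
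Let $\del=\lambda/200$ and $n_0=\lceil C_1\log N\rceil$, with $C_1$ large. We apply Markov's inequality and a union bound to (C1)--(C3). This gives $\gamma>0$ and an integer $\Lambda\ge\lambda$, both independent of $C_1$, such that the following hold with probability at least $1-C/N$. For all integers $0\le\tau\le N^2$ and $n_0\le n\le N^2$,
\begin{equation}\label{5.4}
\sup_{[\tau,\tau+n]}\|u\|_{C^2}\le e^{n_0},\qquad\int_\tau^{\tau+n}\|u\|_{C^1}\,dt\le\Lambda n,
\end{equation}
and each of $\varrho_0(\tau,\tau+n)$, $\varrho_\ka(\tau,\tau+n)$ and the area in (C2) is at most $e^{-\gamma n}$. We fix such a flow and construct a hierarchy.

\smallskip
{\it The sources.} Let
\[
n_j=2^jn_0,\qquad H_j=2^{12\Lambda n_j},\qquad r_j=H_j^{-4},\qquad p_j=e^{-c_1n_j},
\]
where $c_1=\min\{\gamma/2,\lambda/8,1/2\}$. We take $C_1$ so large that $p=p_0\le N^{-16}$. Fix an integer $L$ with $e^{-\gamma Ln_j/3}\le H_j^{-14}$. Let $J$ be the largest index with
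\begin{equation}\label{5.5}
\eps H_J^{L+14}\le1 .
\end{equation}
Then $n_J\ge cN$ and $J\le C\log N$.

Call the noise {\it $n$-tame} on an interval if its oscillation there is at most $e^n$. Let $X$ be the flow, in either direction, over an interval of length at most $2n_j$ whose left endpoint is an integer. By \eqref{5.4} and Gronwall's inequality,
\begin{equation}\label{5.6}
\|DX\|\le e^{2\Lambda n_j},\qquad\|D^2X\|\le H_j,\qquad\|X-\varphi\|_{C^1}\le\eps H_j ,
\end{equation}
where the last bound requires the noise to be $n_j$-tame.

Let $Z_j(\tau)$ be the union of $Z_j$ with all squares of the $r_j$-grid that contain a point $x$ such that
\[
|\log\|D\varphi_{\tau,\tau+n}(x)\|-\lambda n|>2\del n\qquad\text{for } n=n_j\text{ or } n=2n_j .
\]
By \eqref{5.6}, this inequality holds on the whole square with $\del$ in place of $2\del$. Hence $|Z_j(\tau)|\le4r_{j-1}+2e^{-\gamma n_j}\le p_j$. Put $t_1=\lceil4N/\lambda\rceil$ and
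\[
\calS_j=\{(\tau,Z_j(\tau)):\tau=0,1,\dots,jt_1\}\qquad(1\le j\le J).
\]
Condition (i) of Definition \ref{D.3.1} holds, since $\#\calS_j\le N^2$.

For $(s,S)\in\calS_J$, we declare all paths active for $t\le s+t_2+1$ and inactive afterwards, where $t_2=\lceil C_2N\rceil$. For later times, Lemma \ref{L.2.1} with $\ell=\ka$ and Lemma \ref{L.2.2} give
\[
P_{s,t}\chi_S\le|S|+C\ka^{-2}r_J^{-1}e^{-\gamma t_2/3}+(1+e^{n_0})\eps\le|S|+p_J ,
\]
provided $C_2$ is large. So (ii) and (iii) hold for these sources.

From now on $(s,S)\in\calS_j$ with $j<J$, and
\[
n=n_{j+1},\qquad H=H_{j+1},\qquad\mu=e^{\lambda n/2},\qquad s_k=s+kn .
\]
Note that $r_j=H^{-2}$ and $r_{j+1}=H^{-4}$.

\smallskip
{\it Good paths.} Let $s\le t\le s+t_1$. A path is {\it good} on $[s,t]$ if its noise is $n$-tame there and $X_\tau\notin Z_{j+1}(\tau)$ for all integers $\tau\in[s,t]$. The noise fails to be tame with probability at most $C\sqrt Ne^{-n}\le e^{-n/2}$. Therefore
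\begin{equation}\label{5.7}
\bbP_{t,x}(\text{not good})\le e^{-n/2}+\Phi_{j+1}(t,x).
\end{equation}

For a good path and $s_k\le t$, put
\[
x_k=X_{s_k},\qquad F_k=X_{s_k,s_{k-1}},\qquad A_k=DF_k(x_k).
\]
A matrix in $SL_2(\bbR)$ has the same norm as its inverse. So by \eqref{5.6}, $\|A_k\|$ and $\|A_kA_{k+1}\|$ are within a factor $2$ of the norms of $D\varphi_{s_{k-1},s_k}(x_{k-1})$ and $D\varphi_{s_{k-1},s_{k+1}}(x_{k-1})$. Since $x_{k-1}\notin Z_{j+1}(s_{k-1})$, we get $\|A_k\|\ge\mu$ and
\[
\|A_kA_{k+1}\|\ge\tfrac18e^{-8\del n}\|A_k\|\|A_{k+1}\| .
\]
Thus \eqref{5.2} holds. The number of matrices is at most $t_1\le\mu^{1/2}$, so Lemma \ref{L.5.3} applies. We call a point {\it close} to $x_k$ if it is within $H^{-3/2}$ of it. At such points $\|DF_k-A_k\|\le1/\mu$, so \eqref{5.3} applies to these derivatives and to their averages.

Let $R(t)=\eps\|DX_{t,s}(X_t)\|$. If $s_m\le t\le s_m+2n$, then $R(t)$ is within a factor $H$ of $\eps|\Pi_{1,m}|$. A good path is {\it young} if $R(t)\le H^{-8}$ and {\it old} if $R(t)\ge H^{L+1}$. A path is active at $t$ if $t\le s+t_1$ and it is good on $[s,t]$, but neither young nor old. Since $|\Pi_{1,m}|$ grows by a factor $\mu^{1/2}$ with each index, any two active times differ by at most $Cn$. This gives (ii). By the same growth and \eqref{5.5}, every good path is old at time $s+t_1$.

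\smallskip
{\it Young paths.} Suppose that some young path from $(t,x)$ has $X_s\in S$. Let $X'$ be any path from $(t,x)$ with $n$-tame noise, let $s_m\le t<s_{m+1}$, and put $z_k=x'_k-x_k$. By \eqref{5.6}, $|z_m|\le2\eps H$ and
\[
|z_{k-1}-\til A_kz_k|\le2\eps H ,
\]
where $\til A_k$ is the average of $DF_k$ over the segment $[x_k,x'_k]$. By backward induction and \eqref{5.3}, each $x'_k$ is close to $x_k$ and
\[
|z_k|\le\sum_{l=k}^m4\eps H|\Pi_{k+1,l}|\le4(m+1)H^2R(t)\le H^{-5}.
\]
Since $x_0\in S\setminus Z_{j+1}$, we get $X'_s\in S$. Hence
\begin{equation}\label{5.8}
\bbP_{t,x}(X_s\in S)\ge1-e^{-n/2}\qquad\text{or}\qquad\bbP_{t,x}(X_s\in S,\text{ young})=0 .
\end{equation}

\smallskip
{\it Old paths.} With $\zeta=\mu^{-1/4}$, we show that
\begin{equation}\label{5.9}
\bbP_{t,x}(X_s\in S,\text{ old})\le|S|+C\zeta .
\end{equation}
Let $m$ be the largest index with $s_m\le t-1$. If a path is old, then $m>L$ and $\eps\|A_{L+1}\cdots A_m\|\ge1$. Fix an $n$-tame noise and a square $Q=y+[0,\ell]^2$ with $\ell=\eps/H$. Consider the points of $Q$ whose paths from time $s_m$ are good, have $X_s\in S$, and satisfy this last inequality. By Lemma \ref{L.2.1}, it suffices to show that they fill at most a fraction $|S|+C\zeta$ of $Q$.

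Choose a coordinate vector $e$ with $|Ae|\ge\|A\|/\sqrt2$, where $A=DF_m(y)$. For each square of $S$, with center $z$, choose a coordinate vector $e'$ with $|A^Te'|\ge\|A\|/\sqrt2$, where now $A=DF_1(F_1^{-1}(z))$. For a path under consideration, $y$ is close to $x_m$. Also $F_1^{-1}(z)$ is close to $x_1$ if $x_0$ lies in the square centered at $z$. So \eqref{5.3} gives
\[
|q_m\cdot e|\ge\tfrac12,\qquad|b_1\cdot e'|\ge\tfrac12 .
\]

We slice $Q$ into segments $y'+[0,\ell]e$ and apply Lemma \ref{L.2.3} to each, with $Y$ the set of parameters under consideration and
\[
\Gamma(\xi)=X_{s_m,s_L}(y'+\xi e),\qquad F=X_{s_L,s},\qquad h=e'\cdot F,\qquad\rho=H^{-5}.
\]
We have $|X_{s_L,s}-\varphi_{s_L,s}|\le\eps H^L\le H^{-14}$ and $\zeta^3\rho^2\ge H^{-11}$. So \eqref{2.1} follows from Lemma \ref{L.2.2} and the choice of $L$.

Fix $\xi\in Y$ and vary the parameter by at most $2\rho/|v|$. As long as the resulting points are close to $x_{k+1},\dots,x_m$, the point at time $s_k$ moves with velocity
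\[
\til A_{k+1}\cdots\til A_me=\Pi_{k+1,m}\big((q_m\cdot e)b_{k+1}+O(1/\mu)\big).
\]
For $k\ge L$ this speed is at most $C|v|$. So the points move by at most $C\rho$, and by continuity they do remain close. The case $k=L$ gives (a), and also $|v|\ge c/\eps\ge\rho/(\zeta\ell)$.

For (b), consider the segment $x_0+\tau e'^\perp$, $|\tau|\le4\rho/|\Pi_{1,L}|$, and its images at the times $s_k$, $1\le k\le L$. For $A\in SL_2(\bbR)$ we have $|A^{-1}e'^\perp|=|A^Te'|$. So, as long as the images are close to $x_1,\dots,x_k$, the speed of the $k$-th one is
\[
|(\til A_1\cdots\til A_k)^Te'|\in\big[\tfrac14|\Pi_{1,k}|,\,2|\Pi_{1,k}|\big].
\]
Hence the images stay within $8\rho$ of the $x_k$, and the last one extends at least $\rho$ to each side of $x_L$. The segment itself lies inside one square of $S$, because $x_0\notin Z_{j+1}$. On the last image $h$ is constant and
\[
\nabla h=(\til A_1\cdots\til A_L)^Te'=\Pi_{1,L}\big((b_1\cdot e')q_L+O(1/\mu)\big).
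\]
Let $w=\nabla h(x_L)$. Then $|\nabla h-w|\le\zeta^2|w|$ on this image, and
\[
\frac{|w\cdot v|}{|w||v|}\ge|q_L\cdot b_{L+1}|-\frac C\mu\ge\zeta .
\]
This is (b), and \eqref{5.9} follows.

\smallskip
{\it Conclusion.} Since $e^{-n/2}+C\zeta\le p_j$, the bounds \eqref{5.7}--\eqref{5.9} give (iii) for $t\le s+t_1$. For later times we classify paths on $[s,s+t_1]$ and use the Markov property, as in Section \ref{S.4}. We have obtained a $(p,B)$-hierarchy with $B$ independent of $\ka$, with $N^{-C}\le p\le N^{-16}$, and with $t_*\le CN\log N$. Finally, $S_0\subset E'$. So \eqref{5.1} implies \eqref{3.2}, and Proposition \ref{P.3.2} finishes the proof.
\end{proof}

We apply the theorem to two flows. {\it Pierrehumbert's flow} \cite{Pi,BCG} is
\[
u(t,x)=\begin{cases}a\sin(2\pi(x_2-\xi_k))\,e_1,&t\in[k,k+1),\ k\text{ even},\\ a\sin(2\pi(x_1-\xi_k))\,e_2,&t\in[k,k+1),\ k\text{ odd},\end{cases}
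\]
where $a>0$ and the $\xi_k$ are independent and uniform on $[0,1]$. The {\it stochastic Navier--Stokes flow} is the stationary mean-zero solution on $\bbT^2$ of
\[
u_t+u\cdot\nabla u+\nabla\pi=\nu\Delta u+\sum_{k\ne0}q_ke_k\dot\beta_k,\qquad\nabla\cdot u=0 .
\]
Here $\nu>0$ is fixed, $\{e_k\}$ is the real divergence-free Fourier basis, the $\beta_k$ are independent Brownian motions, and $|q_k|$ is comparable to $|k|^{-s}$ for some $s>5$. This is the setting of \cite{BBP2,BBP3}.

\begin{corollary}\label{C.5.4}
Let $u$ be any chaotic flow, for example one of these two. The following hold with probability at least $1-C/|\log\ka|$ when $\ka$ is small.

{\rm(i)} If $E$ is a fixed compact set with $|E|<\tht_0$, then $M_c\ge c_E/\log|\log\ka|$.

{\rm(ii)} If $\beta>0$ and $E$ has diameter at most $|\log\ka|^{-\beta}$, then $M_c\ge c_\beta$.
\end{corollary}

\smallskip
{\it Remark.} For Pierrehumbert's flow, (ii) and Proposition \ref{P.6.1} show that $M_c$ lies between two positive constants for all discs with radii between $C\sqrt\ka$ and $|\log\ka|^{-\beta}$.

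\begin{proof}
In case (i) we have $|E'|\to|E|$, so \eqref{5.1} holds when $M\log N$ is small. In case (ii) we have $|E'|\le CN^{-2\min\{\beta,1\}}$, so it holds when $M$ is small. It remains to check that the two examples are chaotic.

For both, it is known that the norm of $P_{0,n}$ from mean-zero $H^1$ functions to $H^{-1}$ is at most $D_\ka e^{-\gamma n}$, with $\gamma>0$ and $\mathbf ED_\ka\le C$ uniformly in small $\ka\ge0$. See \cite{CIS} and \cite{BBP3}, respectively. Together with stationarity (up to exchanging the coordinates in the first example), this gives (C3).

For Pierrehumbert's flow, (C1) is clear. For fixed $x$, the matrix $D\varphi_{0,2n}(x)$ is a product of $n$ bounded i.i.d.\ matrices, because the phases are independent and uniform. Each is a product of an upper and a lower triangular shear whose off-diagonal entries are independent and range over an interval. These generate a non-compact, strongly irreducible subgroup of $SL_2(\bbR)$. So (C2) follows from Furstenberg's theorem and Le Page's large deviation estimate (see \cite{BL}).

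For the Navier--Stokes flow we use three facts from \cite{BBP1,BBP2}. First, there is a function $\mathcal V(u)\ge1+\|u\|_{C^2}$, integrable for the stationary measure, such that for each $K$,
\[
\mathbf E_u\Big[\exp\Big(K\int_0^1\|u(t)\|_{C^1}\,dt\Big)\sup_{[0,1]}\mathcal V(u(t))\Big]\le C_K\mathcal V(u).
\]
Second, the process formed by the velocity, a particle and the direction of a tangent vector is geometrically ergodic in the supremum norm weighted by $\mathcal V$. Third, its Lyapunov exponent $\lambda$ is positive.

Iterating the first fact gives (C1). That fact also shows that the time-one transition operator, twisted by $|D\varphi_{0,1}(x)v|^z$, is analytic in $z$ on the weighted space. By the second fact and perturbation theory, for small real $z$ it has a simple leading eigenvalue $e^{\lambda z+O(z^2)}$. This is the twisted semigroup argument of \cite{BBP2}. Hence
\[
\mathbf E|D\varphi_{0,n}(x)v|^z\le Ce^{(\lambda z+Cz^2)n}
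\]
for unit vectors $v$ and small $z$ of either sign. Markov's inequality with $v=e_1,e_2$ gives (C2).
\end{proof}

\section{Scaling}\label{S.6}

We finally show that a bounded Karlovitz number is the best one can hope for. The proof is a standard subsolution argument.

\begin{proposition}\label{P.6.1}
There is $C_f$, depending only on $f$, with the following property. If $\|\nabla u\|_\infty\le K$ at all times, $M\ge C_fK$, and $E$ contains a disc of radius $C_f\sqrt{\ka/M}$, then $E$ is not quenched.
\end{proposition}

\begin{proof}
Pick $\tht_1\in(\tht_0,1)$ with $f(\tht_1)>0$, and solve
\[
\psi''+\eta\psi'+f(\psi)=0,\qquad\psi(2/\eta)=\tht_1,\qquad\psi'(2/\eta)=0 .
\]
To the right of the initial point, $\psi$ decreases. For small $\eta>0$ it reaches $0$ at some $R<\infty$, by continuity from the undamped equation. Extend $\psi$ by $\tht_1$ on $[0,2/\eta]$ and by $0$ on $[R,\infty)$. If $KR/M\le\eta/2$, then
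\[
\psi''+\psi'/y+f(\psi)\ge(K/M)\,y\,|\psi'|\qquad\text{for } y>0,
\]
in the sense of distributions. Let $x(t)$ be the trajectory of $u$ that starts at the center of the disc. Since $|u(t,x)-u(t,x(t))|\le K|x-x(t)|$, the function $\psi(|x-x(t)|\sqrt{M/\ka})$ is a subsolution of \eqref{1.1} on $\bbR^2$. It is initially below $\chi_E$ if $C_f\ge R$. Hence $T(t,x(t))\ge\tht_1$ for all $t$.
\end{proof}

To compare with \cite{KZ}, fix the diffusivity and the reaction rate at $1$. Consider a flow of amplitude $A$ and large period $1/\alpha$:
\[
T_t+Au(A\alpha t,\alpha x)\cdot\nabla T=\Delta T+f(T),\qquad T(0,x)=\chi_E(\alpha x).
\]
This is \eqref{1.1} with $\ka=\alpha/A$ and $M=1/(A\alpha)$, and the flame has size of order $1/\alpha$. For the steady shear flow with a sine profile, \cite[Theorem 4.2]{KZ} quenches a flame of this length when $A\ge C\alpha^{-3}$. For an optimally dissipating flow, \eqref{1.3} requires $A\ge C\alpha^{-1}|\log\alpha|$. By Corollary \ref{C.5.4}, for a chaotic flow it suffices with high probability that
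\[
A\ge C\alpha^{-1}\log|\log\alpha| .
\]
By Theorem \ref{T.4.1}, for the alternating shears it suffices that
\[
A\ge C\alpha^{-1}.
\]
By Proposition \ref{P.6.1}, no flow with bounded gradient quenches the flame when $A\le c\alpha^{-1}$.

The quenching results also apply to a compactly supported flame in the plane whose projection to the torus satisfies our hypotheses, because the periodic solution lies above it. In that case $T$ tends to zero uniformly after the reaction stops.

\end{document}
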